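\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\V}{{\mathcal{V}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\cmax}{\mathrm{C}^*_{\mathrm{max}}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
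\newcommand{\cpf}{\rtimes_{\alpha}\G}
\newcommand{\rel}[1]{\rtimes_{#1,\alpha}\G}

\begin{document}

\title[Intertwiners and the Hao-Ng isomorphism]
{Intertwining contractions and the Hao-Ng isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsoulis and Ramsey proved that the Hao-Ng isomorphism for the full crossed
product holds exactly when the $\ca$-envelope of the tensor algebra commutes
with that crossed product. For hyperrigid correspondences they proved that it
holds exactly when all relative crossed products of the tensor algebra
coincide. We give a short proof of their theorem in its original generality.
The main point is that the representations of $\T_X^+\cpf$ and of
$\T^+_{X\cpf}$ are parametrized by the same Hilbert space contractions. The
proof needs no covariant dilation theory, no Hao-Ng isomorphism for Toeplitz
algebras, no computation in an injective envelope and no stabilization theorem.
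\end{abstract}

\maketitle

\section{Introduction}

Suppose that a locally compact group $\G$ acts on a non-degenerate
$\ca$-correspondence $(X,\C)$ by a generalized gauge action $\alpha$. One can
form the Cuntz-Pimsner algebra and the crossed product in either order, and the
\textit{Hao-Ng isomorphism} is the assertion that the outcome is the same:
\begin{equation}\label{eq:HN}
\O_X\cpf\simeq\O_{X\cpf}.
\end{equation}
Hao and Ng \cite{HN} proved this for amenable groups. The version for reduced
crossed products is now known for all groups, by work of Dor-On and Thompson
\cite{DT1} and of Mukohara and Suzuki \cite{MuSu}. The version for full crossed
products, which is the one considered here, can fail \cite{DT2}.

Building on \cite{KR1}, Katsoulis and Ramsey \cite[Theorem 4.9]{KR2}
characterized the systems that satisfy (\ref{eq:HN}) in terms of the tensor
algebra $\T_X^+$. They showed that (\ref{eq:HN}) is equivalent to
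\[
\cenv(\T_X^+\cpf)\simeq\O_X\cpf,
\]
that it forces all relative crossed products of $\T_X^+$ to coincide, and that
for hyperrigid $X$ it is equivalent to this coincidence. The purpose of this
paper is to give a short proof of their result, which appears below as
Theorem~\ref{thm:main}. We keep their reduction of the theorem to three
statements and simplify the proof of each.

The principal statement is
\begin{equation}\label{eq:tensor}
\T_X^+\cpf\simeq\T^+_{X\cpf}.
\end{equation}
In \cite{KR2} it is reached in two stages. A dilation theory for covariant
representations is developed in order to embed the left side in $\T_X\cpf$. The
image is then identified by appealing to \cite[Chapter 7]{KR1}, or to the
isomorphism $\T_X\cpf\simeq\T_{X\cpf}$ of B\'edos, Kaliszewski, Quigg and
Robertson \cite[Theorem 3.1]{BKQR}. Humeniuk, Katsoulis and Ramsey \cite{HKR}
later extended the first stage to semi-Dirichlet algebras, again by covariant
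dilation.

We bypass both stages. By Muhly and Solel \cite{MS}, a representation of
$\T_X^+$ on $\H$ amounts to a representation of $\C$ and a contraction
$X\otimes\H\to\H$ that intertwines the actions of $\C$. When $\H$ carries a
representation of $\C\cpf$, the Hilbert spaces $(X\cpf)\otimes\H$ and
$X\otimes\H$ are the same. Since intertwining $\C\cpf$ means intertwining both
$\C$ and $\G$, the two sides of (\ref{eq:tensor}) have the same
representations. The closest earlier argument that we know is
\cite[Lemma 3.2(iii)]{DT2}, where universal properties are compared for maximal
tensor products; this corresponds to trivial actions. The identification of the
two Hilbert spaces is a form of the familiar description of $X\cpf$ as
$X\otimes_\C(\C\cpf)$; compare \cite{Com, Kas}.

The other two statements concern hyperrigidity. The first is a sufficient
condition for it, proved in \cite[Theorem 3.1]{KR2} with multiplicative domains
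and Kasparov's Stabilization Theorem. We use multiplicative domains alone. (See
\cite{Kim, DKP} for other treatments and for the converse.) The second computes
the $\ca$-envelope of a relative crossed product, and is proved in
\cite[Theorem 3.6]{KR2} with injective envelopes and the Choi-Effros product. We
work instead with a completely positive map on the multiplier algebra, as Dor-On
and Thompson do for reduced crossed products \cite[Section 3]{DT1}. A one-line
norm estimate takes the place of their strictly continuous extensions.

Apart from textbook material \cite{BL, BO, Pau, Wil}, the only result that the
proof quotes is the theorem $\cenv(\T_X^+)=\O_X$ of Katsoulis and Kribs, which
involves no group and is also quoted in \cite{KR2}. In particular, we prove what
we need from \cite{MS}.

Square brackets denote closed linear span, and inner products are linear in the
second variable. A \textit{representation} of an operator algebra is a
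non-degenerate completely contractive homomorphism into some $B(\H)$; on a
$\ca$-algebra such a map is a $*$-homomorphism. Maps are applied to matrices
entrywise. No separability assumptions are made.

\section{Relative crossed products and their generators}

Throughout, $(X,\C)$ is a $\ca$-correspondence with left action
$cx=\phi_X(c)x$, and it is non-degenerate: $[\C X]=X$. A \textit{Toeplitz
representation} is a pair $(\rho,t)$, with $\rho$ a representation of $\C$ and
$t$ a linear map on $X$, such that
\[
\rho(c)t(x)=t(cx),\qquad t(x)^*t(y)=\rho(\sca{x,y}).
\]
The Toeplitz algebra $\T_X$ is the universal $\ca$-algebra for such pairs. We
regard $\C$ and $X$ as subsets of $\T_X$. The closed algebra that they generate
is the tensor algebra, which we abbreviate as
\[
\A:=\T_X^+.
\]
Let $\J_X=\phi_X^{-1}(\K(X))\cap(\ker\phi_X)^\perp$ be Katsura's ideal. The
Cuntz-Pimsner algebra $\O_X$ is the quotient of $\T_X$ in which each $a\in\J_X$
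is identified with the image of $\phi_X(a)$ under $\theta_{x,y}\mapsto xy^*$. In
particular,
\begin{equation}\label{eq:CP}
\J_X\subseteq[XX^*]\quad\text{in }\O_X.
\end{equation}

A $\ca$-cover of an operator algebra is a $\ca$-algebra generated by a
completely isometric copy of it. The $\ca$-envelope is the cover onto which
every cover maps by a $*$-homomorphism fixing the algebra. The maximal cover is
the one to which every completely contractive homomorphism into $B(\H)$ extends
as a $*$-homomorphism. Here is the result that we quote.

\begin{theorem}[{Katsoulis and Kribs \cite[Theorem 3.7]{KK}}]\label{thm:KK}
For any non-degenerate $\ca$-correspondence $X$, the quotient map $\T_X\to\O_X$
is completely isometric on $\T_X^+$, and with this embedding $\O_X$ is the
$\ca$-envelope of $\T_X^+$.
\end{theorem}

Since $X$ is non-degenerate, an approximate unit of $\C$ is one for $\A$ and for
each cover of $\A$. Non-degeneracy of a completely contractive homomorphism of
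any of these algebras can therefore be tested on $\C$.

Fix a locally compact group $\G$, with left Haar measure, and a
\textit{generalized gauge action} $\alpha$. This is a point-norm continuous
action of $\G$ on $\T_X$ by $*$-automorphisms that leave $\C$ and $X$ invariant.
A cover $\E$ of $\A$ is \textit{admissible} if the action on $\A$ extends to an
action on $\E$ by $*$-automorphisms. As $\A$ generates $\E$, the extension is
unique and continuous. The cover $\T_X$ is admissible, and so are $\cmax(\A)$
and $\O_X=\cenv(\A)$, by their universal properties.

Following \cite{KR1}, the \textit{relative crossed product} $\A\rel{\E}$ for an
admissible cover $\E$ is the closure of $C_c(\G,\A)$ in the full crossed product
$\E\cpf$. We write $\|\cdot\|_\E$ for its matrix norms. The \textit{full crossed
product} $\A\cpf$ is the case $\E=\cmax(\A)$. The surjections
$\cmax(\A)\to\E\to\O_X$ are equivariant on $\A$, hence equivariant, so they
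induce $*$-homomorphisms of the full crossed products. Thus every matrix $F$
over $C_c(\G,\A)$ satisfies
\begin{equation}\label{eq:chain}
\|F\|_{\cmax(\A)}\geq\|F\|_{\E}\geq\|F\|_{\O_X}.
\end{equation}

A \textit{covariant pair} $(\pi,u)$ for $\A$ consists of a representation $\pi$
of $\A$ and a strongly continuous unitary representation $u$ of $\G$ such that
$u(s)\pi(a)=\pi(\alpha_s(a))u(s)$. Its integrated form is
$(\pi\rtimes u)(f)=\int\pi(f(s))u(s)\,ds$. These pairs are exactly the
restrictions of the covariant pairs for $\cmax(\A)$, and so
\begin{equation}\label{eq:sup}
\|F\|_{\cmax(\A)}=\sup_{(\pi,u)}\|(\pi\rtimes u)(F)\|.
\end{equation}

We call the elements of
\[
\S:=C_c(\G,\C)\cup C_c(\G,X)
\]
the \textit{generators}. A map between algebras containing copies of $\S$ is
\textit{canonical} if it is the identity on $\S$. Let $\D:=\C\cpf$, and fix an
approximate unit $(e_i)$ of positive contractions for $\D$. We also write $e_i$
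for the image of $e_i$ under the natural map $\D\to\E\cpf$. As usual, $\E$ lies
in the multiplier algebra $M(\E\cpf)$, with $(af)(s)=af(s)$.

\begin{lemma}\label{lem:gen}
Let $\E$ be an admissible cover of $\A$. Then
\begin{equation}\label{eq:span}
\A\rel{\E}=[\A\,C_c(\G,\C)],\qquad \E\cpf=[\E\,C_c(\G,\C)],
\end{equation}
and $(e_i)$ is an approximate unit for $\E\cpf$. Moreover, $\S$ generates
$\A\rel{\E}$ as a closed algebra and $\E\cpf$ as a $\ca$-algebra.
\end{lemma}

\begin{proof}
The functions $s\mapsto\psi(s)ac$, with $\psi\in C_c(\G)$, $a\in\A$ and
$c\in\C$, span an $L^1$-dense subspace of $C_c(\G,\A)$, and likewise for $\E$.
This gives (\ref{eq:span}). It follows that $(e_i)$ is a right approximate unit
for $\E\cpf$, and it is a left one by taking adjoints.

Let $\N$ be the closed algebra generated by $\S$, and let $z\in\C\cup X$. Since
$zC_c(\G,\C)\subseteq\S$, we have $ze_i\in\N$. Hence $zb=\lim_i(ze_i)b\in\N$ for
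all $b\in\N$. Thus $\A\N\subseteq\N$, and $\N=\A\rel{\E}$ by (\ref{eq:span}). If
$\N$ is instead the $\ca$-algebra generated by $\S$, then also
$z^*b=\lim_i(ze_i)^*b\in\N$. Thus $\E\N\subseteq\N$, and $\N=\E\cpf$.
\end{proof}

\section{Hyperrigidity and the $\ca$-envelope}

The correspondence $X$ is \textit{hyperrigid} if, for every representation
$\tau\colon\O_X\to B(\H)$, the only completely positive contraction
$\O_X\to B(\H)$ that agrees with $\tau$ on $\A$ is $\tau$ itself.

Both proofs in this section use the one-sided form of Choi's multiplicative
domain theorem. If $\Psi$ is a completely positive contraction on a
$\ca$-algebra, then
\begin{equation}\label{eq:choi}
\Psi(z^*z)=\Psi(z)^*\Psi(z)\quad\Longrightarrow\quad
\Psi(bz)=\Psi(b)\Psi(z)\ \text{ for all }b.
\end{equation}
See \cite[Theorem 3.18]{Pau}; the non-unital case follows by adjoining a unit as
in \cite[Section 2.2]{BO}.

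\begin{proposition}\label{prop:hyper}
If $[\J_XX]=X$, then $X$ is hyperrigid.
\end{proposition}

\begin{proof}
Let $\tau$ be a representation of $\O_X$, and let $\Psi$ be a completely
positive contraction that agrees with it on $\A$. If $z\in\C\cup X$, then
$z^*z\in\C$, so (\ref{eq:choi}) gives
\begin{equation}\label{eq:module}
\Psi(bz)=\Psi(b)\tau(z),\qquad b\in\O_X.
\end{equation}
Fix $x\in X$ and put $R=\Psi(xx^*)-\tau(xx^*)$. For $y\in X$ we have
$xx^*y\in X$, so $R\tau(y)=0$ by (\ref{eq:module}). From (\ref{eq:CP}) and
(\ref{eq:module}) we then obtain
\[
0=R\tau(a)=\Psi(xx^*a)-\tau(xx^*a),\qquad a\in\J_X.
\]
As $a$ runs through an approximate unit of $\J_X$, the hypothesis gives
$x^*a\to x^*$. Hence $R=0$, and (\ref{eq:choi}) applies to $z=x^*$ as well. So
(\ref{eq:module}) holds for all $z\in\C\cup X\cup X^*$. By induction $\Psi$ and
$\tau$ agree on all words in these elements, and therefore on $\O_X$.
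\end{proof}

\begin{theorem}\label{thm:env}
If $X$ is hyperrigid, then the inclusion of $\B:=\A\rel{\O_X}$ in $\O_X\cpf$
makes the latter the $\ca$-envelope of $\B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gen}, $\O_X\cpf$ is a cover of $\B$. We must show that the
surjection $q\colon\O_X\cpf\to\cenv(\B)$ is injective. Extend $q$ to a unital
$*$-homomorphism of the multiplier algebras. Represent $\O_X\cpf$ faithfully and
non-degenerately on $\H$, so that
\[
\O_X\subseteq M(\O_X\cpf)\subseteq B(\H)
\]
and $\O_X$ acts non-degenerately.

The space $\V=\mathbb{C}I+\A+\B$ satisfies $\V e_i\subseteq\B$, and $q$ is
completely isometric on $\B$. So for any matrix $m$ over $\V$,
\[
\|m\|=\sup_i\|me_i\|=\sup_i\|q(m)q(e_i)\|\leq\|q(m)\|.
\]
Thus $q(m)\mapsto m$ is a well defined unital complete contraction on $q(\V)$.
By Arveson's extension theorem it extends to a unital completely positive map
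$\Phi\colon M(\cenv(\B))\to B(\H)$.

The map $\Psi=\Phi\circ q$ fixes $\A$ pointwise, so it fixes $\O_X$ by
hyperrigidity. It also fixes the $*$-algebra $C_c(\G,\C)\subseteq\B$. By
(\ref{eq:choi}), $\Psi(ad)=ad$ for all $a\in\O_X$ and $d\in C_c(\G,\C)$. Now
(\ref{eq:span}) shows that $\Phi\circ q$ is the identity on $\O_X\cpf$, so $q$
is injective.
\end{proof}

\section{Intertwining contractions}

In this section we prove (\ref{eq:tensor}) and deduce the main theorem.

Let $\rho$ be a representation of $\C$ on $\H$. The Hilbert space
$X\otimes_\rho\H$ has inner product
$\sca{x\otimes h,y\otimes k}=\sca{h,\rho(\sca{x,y})k}$, and it carries the
representation
\[
\rho_1(c)(x\otimes h)=cx\otimes h,
\]
which is non-degenerate because $X$ is. Starting from
$(\H_0,\rho_0)=(\H,\rho)$ and iterating, we get representations $\rho_n$ on
$\H_n=X\otimes_{\rho_{n-1}}\H_{n-1}$. Put $\F=\bigoplus_{n\geq0}\H_n$.

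The next result is due to Muhly and Solel \cite[Lemma 3.5 and Theorem 3.10]{MS}.
It involves no group and applies to every non-degenerate correspondence. The
proof is the classical one, by the Sch\"affer matrix \cite{Sch, Pop, MS}.

\begin{proposition}\label{prop:MS}
Let $\rho$ be a representation of $\C$ on $\H$. The formula
\[
\pi(x)h=T(x\otimes h),\qquad x\in X,\ h\in\H,
\]
defines a bijection between the representations $\pi$ of $\T_X^+$ that extend
$\rho$ and the contractions $T\colon X\otimes_\rho\H\to\H$ such that
$T\rho_1(c)=\rho(c)T$ for all $c\in\C$.
\end{proposition}

\begin{proof}
Let $\pi$ be given. If $\xi=(x_1,\dots,x_n)$ is a row over $X$ and
$\varepsilon>0$, then $\xi(\xi^*\xi+\varepsilon)^{-1/2}$ is a row over $X$ of
norm at most one. Its image $\pi(\xi)(\rho(\xi^*\xi)+\varepsilon)^{-1/2}$ is
therefore a contraction. Letting $\varepsilon\to0$ gives
$\pi(\xi)^*\pi(\xi)\leq\rho(\xi^*\xi)$, that is,
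\[
\Big\|\sum_j\pi(x_j)h_j\Big\|\leq\Big\|\sum_jx_j\otimes h_j\Big\|,
\qquad h_j\in\H.
\]
So $T$ is a well defined contraction. It intertwines $\rho_1$ and $\rho$ because
$\pi(cx)=\rho(c)\pi(x)$.

Conversely, let $T$ be given. Then $\Delta=(I-T^*T)^{1/2}$ commutes with
$\rho_1(\C)$. Define $t(x)\in B(\F)$ by
\[
t(x)(h_0,h_1,\dots)=
\big(T(x\otimes h_0),\,\Delta(x\otimes h_0),\,x\otimes h_1,\,
x\otimes h_2,\dots\big).
\]
The intertwining relations give $(\oplus\rho_n)(c)t(x)=t(cx)$, and
$T^*T+\Delta^2=I$ gives $t(x)^*t(y)=(\oplus\rho_n)(\sca{x,y})$. We obtain a
representation of $\T_X$ under which $\T_X^+$ leaves $\F\ominus\H_0$ invariant.
Its compression to $\H_0$ is thus multiplicative on $\T_X^+$, and is the
required $\pi$. It is unique because $\C\cup X$ generates $\T_X^+$.
\end{proof}

We now bring in the group. If $(\rho,u)$ is a covariant pair for $\C$, then
\[
u_1(s)(x\otimes h)=\alpha_s(x)\otimes u(s)h
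\]
preserves inner products, and $(\rho_1,u_1)$ is a covariant pair on
$X\otimes_\rho\H$. Iterating gives covariant pairs $(\rho_n,u_n)$, with $u_0=u$.
On $\F$, the representation $\oplus\rho_n$, the creation operators
$k\mapsto x\otimes k$ and the unitaries $\oplus u_n(s)$ define a covariant pair
for $\T_X$, whose restriction to $\C$ has $(\rho,u)$ as a direct summand. Hence
the natural map $\D\to\T_X\cpf$ is injective, and we regard it as an inclusion.

As in \cite{KR2}, the \textit{crossed product correspondence} $Y:=X\cpf$ is the
closure of $C_c(\G,X)$ in $\T_X\cpf$. It is a correspondence over $\D$, with
module actions given by multiplication and with $\sca{f,g}=f^*g$. Explicitly,
for $d\in C_c(\G,\C)$ and $f,g\in C_c(\G,X)$,
\begin{align*}
(df)(s)&=\int d(r)\alpha_r\big(f(r^{-1}s)\big)\,dr,\\
\sca{f,g}(s)&=\int\alpha_{r^{-1}}\big(\sca{f(r),g(rs)}\big)\,dr.
\end{align*}
By Lemma~\ref{lem:gen} with $\E=\T_X$, the correspondence $Y$ is non-degenerate.
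For a representation $\sigma$ of $\D$ on $\H$, we write
$\sigma_1(d)(f\otimes h)=df\otimes h$ for the induced representation on
$Y\otimes_\sigma\H$.

\begin{lemma}\label{lem:W}
Let $(\rho,u)$ be a covariant pair for $\C$ on $\H$ and let
$\sigma=\rho\rtimes u$. Then
\[
W(f\otimes h)=\int f(s)\otimes u(s)h\,ds,\qquad f\in C_c(\G,X),\ h\in\H,
\]
defines a unitary $W\colon Y\otimes_\sigma\H\to X\otimes_\rho\H$, and
$W\sigma_1(\cdot)W^*=\rho_1\rtimes u_1$.
\end{lemma}

\begin{proof}
All the integrands below are continuous and compactly supported. Substituting
$rs$ for $s$ and using covariance,
\begin{align*}
\sca{W(f\otimes h),W(g\otimes k)}
&=\iint\sca{u(r)h,\rho\big(\sca{f(r),g(rs)}\big)u(rs)k}ds\,dr\\
&=\iint\sca{h,\rho\big(\alpha_{r^{-1}}(\sca{f(r),g(rs)})\big)u(s)k}dr\,ds\\
&=\sca{h,\sigma(\sca{f,g})k}.
\end{align*}
So $W$ is a well defined isometry. Its range contains
$x\otimes\int\psi(s)u(s)h\,ds$ for all $\psi\in C_c(\G)$. These vectors
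approximate $x\otimes h$, so $W$ is unitary. For $d\in C_c(\G,\C)$ the same
substitution gives
\begin{align*}
W(df\otimes h)&=\iint d(r)\alpha_r(f(s))\otimes u(r)u(s)h\,ds\,dr\\
&=\int\rho_1(d(r))u_1(r)W(f\otimes h)\,dr,
\end{align*}
which is the last assertion.
\end{proof}

\begin{theorem}\label{thm:tensor}
There is a canonical completely isometric isomorphism
$\T_X^+\cpf\simeq\T^+_{X\cpf}$.
\end{theorem}

\begin{proof}
Fix a representation $\sigma=\rho\rtimes u$ of $\D$ on $\H$, and let $W$ be as
in Lemma~\ref{lem:W}. For a contraction $T\colon X\otimes_\rho\H\to\H$, the
following conditions are equivalent:
\begin{itemize}
\item[(a)] $TW\sigma_1(d)=\sigma(d)TW$ for all $d\in\D$;
\item[(b)] $T\rho_1(c)=\rho(c)T$ and $Tu_1(s)=u(s)T$ for all $c\in\C$, $s\in\G$.
\end{itemize}
Indeed, by the lemma, (a) says that $T$ intertwines $\rho_1\rtimes u_1$ and
$\rho\rtimes u$. This follows from (b) by integration. It implies (b) because an
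intertwiner of non-degenerate representations of $\D$ also intertwines their
extensions to $M(\D)$.

By Proposition~\ref{prop:MS} for $Y$, the contractions in (a) parametrize the
representations $\Pi$ of $\T_Y^+$ that extend $\sigma$, through
$\Pi(f)h=TW(f\otimes h)$. By the same proposition for $X$, the contractions
satisfying the first identity in (b) parametrize the representations $\pi$ of
$\A$ that extend $\rho$. Evaluated at $x\otimes h$, the second identity in (b)
reads
\[
\pi(\alpha_s(x))u(s)h=u(s)\pi(x)h,
\]
so it holds exactly when $(\pi,u)$ is a covariant pair.

Letting $\sigma$ vary, we have matched all the representations $\Pi$ of
$\T_Y^+$ with all the covariant pairs $(\pi,u)$ for $\A$. Under this matching
$\Pi$ and $\pi\rtimes u$ agree on $\S$. On $C_c(\G,\C)$ both equal $\sigma$, and
for $f\in C_c(\G,X)$,
\[
\Pi(f)h=TW(f\otimes h)=\int\pi(f(s))u(s)h\,ds=(\pi\rtimes u)(f)h.
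\]

Let $p$ be a matrix of noncommutative polynomials, without constant term, in
elements of $\S$. Evaluating $p$ in each of the two algebras and using
(\ref{eq:sup}), we get
\[
\|p\|_{\T_Y^+}=\sup_{\Pi}\|\Pi(p)\|
=\sup_{(\pi,u)}\|(\pi\rtimes u)(p)\|=\|p\|_{\A\cpf}.
\]
The set $\S$ generates $\T_Y^+$ by definition, and it generates $\A\cpf$ by
Lemma~\ref{lem:gen}. Hence the identity on $\S$ extends to a completely
isometric isomorphism.
\end{proof}

We can now prove the theorem of Katsoulis and Ramsey \cite[Theorem 4.9]{KR2}.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a generalized gauge action of a locally compact group $\G$ on a
non-degenerate $\ca$-correspondence $(X,\C)$. Consider these statements.
\begin{itemize}
\item[(i)] There is a canonical $*$-isomorphism
$\cenv(\T_X^+\cpf)\simeq\O_X\cpf$.
\item[(ii)] There is a canonical $*$-isomorphism $\O_X\cpf\simeq\O_{X\cpf}$.
\item[(iii)] The identity on $C_c(\G,\T_X^+)$ extends to a completely isometric
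isomorphism between any two relative crossed products of $(\T_X^+,\G,\alpha)$.
\end{itemize}
Then \textup{(i)} and \textup{(ii)} are equivalent, and they imply
\textup{(iii)}. All three are equivalent when $X$ is hyperrigid, and this is the
case whenever $\phi_X(\J_X)X=X$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:tensor}, followed by Theorem~\ref{thm:KK} for $Y$, gives a
canonical $*$-isomorphism $\cenv(\A\cpf)\simeq\O_{X\cpf}$. Hence (i) and (ii)
are equivalent.

By (\ref{eq:chain}), the identity on $C_c(\G,\A)$ extends to a completely
contractive homomorphism $\kappa\colon\A\cpf\to\O_X\cpf$, and (iii) holds
exactly when $\kappa$ is completely isometric. An isomorphism as in (i) agrees
with $\kappa$ on $\S$, and so on all of $\A\cpf$ by Lemma~\ref{lem:gen}. Thus
(i) implies (iii).

If (iii) holds, then $\kappa$ identifies $\A\cpf$ with $\A\rel{\O_X}$. When $X$
is hyperrigid, Theorem~\ref{thm:env} then gives (i). The last assertion is
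Proposition~\ref{prop:hyper}.
\end{proof}

\begin{remark}
The covariant isometric coextensions of \cite[Theorem 4.6]{KR2} were not needed,
but their existence can be read off from the above. If $T$ satisfies (b), then
$\Delta$ commutes with $u_1$, so the Toeplitz representation in the proof of
Proposition~\ref{prop:MS} is covariant for $\oplus u_n$. Its integrated form
compresses to $\pi\rtimes u$, and (\ref{eq:sup}) yields
$\A\cpf\simeq\A\rel{\T_X}$.

In particular (iii) holds whenever $\J_X=\{0\}$, as noted in
\cite[Corollary 4.8]{KR2}. This applies to $\C=\mathbb{C}$ and $X=\ell^2$, where
Dor-On and Thompson \cite{DT2} have found actions for which (ii) fails. So
hyperrigidity cannot be dropped from the last part of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
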